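\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\SL}{SL}

\title{Collision of apparent singularities and bubbling:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh, Figiel and Teschner constructed families of opers in which two simple
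apparent singularities annihilate each other. They proved that these families
pass from one of Simpson's strata to the next, and that their members are
bubblings. We give a short proof of these results. The family is obtained by
multiplying the derivative of a local developing map by $1-u^2/z^2$ and solving
one Mittag-Leffler problem. The bubble is found by capping off a fixed disc
around the collision: by the Riemann--Hurwitz formula, the developing map
becomes a double cover of the sphere. The second argument applies to every
family in which two simple apparent singularities annihilate.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $C$ denotes a closed Riemann surface whose genus $g$ is at least
$2$, and $K$ its canonical bundle. The purpose of this note is to give a simpler
proof of the three main results of Dinh, Figiel and Teschner
\cite[Section~1.2]{DFT}, which describe how a flat connection on $C$ reaches a
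smaller stratum of the de Rham moduli space by losing two apparent
singularities. No result of \cite{DFT} is used in the proofs.

Section~\ref{subsec-setting} fixes the setting, Section~\ref{subsec-results}
contains the statements, and Section~\ref{subsec-discussion} compares the
argument with earlier work.

\subsection{Opers and strata}\label{subsec-setting}

\paragraph{Opers with apparent singularities.}
All coordinates on $C$ will be charts of one unbranched projective structure,
chosen once and for all. A meromorphic quadratic differential $q$ then defines
local equations $f''+qf=0$. They form an \emph{oper} $\cD$ if ratios of
independent solutions extend across the poles of $q$ as holomorphic maps to
$\PP^1$. Such a ratio $A$ is a \emph{developing map}. It is determined up to a
M\"obius transformation by the equation $q=\frac12\{A,z\}$, where
\[
 \{A,z\}=\Big(\frac{A''}{A'}\Big)'-\frac12\Big(\frac{A''}{A'}\Big)^2 .
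\]
The developing maps are the charts of a \emph{branched projective structure},
which we also call $\cD$. Their critical points are the \emph{apparent
singularities}, and form a divisor $\Div(\cD)$. The residue of $q(z)$ at a simple
apparent singularity is its \emph{accessory parameter}.

\paragraph{Partial oper strata.}
Let $\mathcal M_{dR}$ be the moduli space of irreducible flat
$\SL_2(\C)$-connections $(E,\nabla)$ on $C$. A line subbundle $L\subset E$, read
in flat frames, gives the developing maps of an oper. Write $D_L(\nabla)$ for the
zero divisor of the map $s_L(\nabla)\colon L\to (E/L)\otimes K$ induced by
$\nabla$. For even $d<2g-2$, Simpson's \emph{partial oper stratum} with label $d$
consists of the connections whose line subbundles have maximal degree $g-1-d/2$
\cite[Section~7]{Sim10}.

\subsection{Main results}\label{subsec-results}

Let $2\le d\le 3g-3$, and let $\cD$ be an oper, with quadratic differential $q$,
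whose divisor $\bx=x_3+\dots+x_d$ is reduced. Take a point $x_0$ outside $\bx$
and a coordinate disc $(U,z)$ centred at $x_0$ and disjoint from $\bx$. Write
$x_\pm(u)$ for the points $z=\pm u$. The parameter $u$ ranges over a disc
$\DD_\epsilon=\{|u|<\epsilon\}$, which we shrink when necessary.

By a \emph{collision family} we mean a family of opers $\cD_u$ with
\[
 \cD_0=\cD,\qquad \Div(\cD_u)=x_+(u)+x_-(u)+\bx\quad\text{for }u\ne0,
\]
whose quadratic differentials $q_u$ are jointly meromorphic on
$\DD_\epsilon\times C$, with poles only along $\{z^2=u^2\}$ and
$\DD_\epsilon\times\bx$.

We call $x_0$ \emph{generic} if
\begin{equation}\label{eq-generic}
 h^0\big(K^2(-\bx-2x_0)\big)=h^0\big(K^2(-\bx)\big)-2 .
\end{equation}
This excludes only finitely many points. Indeed $h^0(K^2(-\bx))\ge2$ by
Riemann--Roch, and \eqref{eq-generic} holds wherever the Wronskian of two
independent sections does not vanish.

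\paragraph{Crossing between strata.}

\begin{mainprop}[Existence of collisions]\label{prop-A}
For every generic $x_0$ there is a collision family in which the accessory
parameters at $x_\pm(u)$ are
\[
 \nu_\pm(u)=\pm\frac{3}{4u}\pm\nu' u+O(u^2),\qquad \nu'=-q(0).
\]
\end{mainprop}

\begin{mainthm}[Change of stratum]\label{thm-B}
Assume that $d$ is even and that $\cD$ has irreducible projective monodromy. For
small $u$, every collision family is induced by a holomorphic family
$[E_u,\nabla_u]$ in $\mathcal M_{dR}$ and line subbundles $L_u\subset E_u$, with
$D_{L_u}(\nabla_u)=\Div(\cD_u)$ and
\[
 \deg L_u=g-1-\frac d2\quad(u\neq0),\qquad \deg L_0=g-\frac d2 .
\]
If $d<2g-2$, the partial oper stratum containing $[E_u,\nabla_u]$ has label $d$
when $u\ne0$, and label $d-2$ when $u=0$.
\end{mainthm}

\paragraph{Isomonodromic bubbling.}
Suppose that an embedded arc $\gamma$ in a branched projective structure $\sigma$
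develops injectively. Slit the surface along $\gamma$, slit $\PP^1$ along the
developed arc, and join the two along the slits. The result is the
\emph{bubbling} $\mathrm{Bub}(\sigma,\gamma)$ \cite{GKM,CDF}. The inserted disc
is the \emph{bubble}, and its two boundary arcs are \emph{twin paths}.

\begin{mainthm}[Collisions are bubblings]\label{thm-C}
In every collision family, for all small $u\ne0$, the points $x_+(u)$ and
$x_-(u)$ are joined by twin paths that bound a bubble. Deleting the bubble and
identifying the twin paths to an arc $\gamma_u$ gives a branched projective
structure $\sigma_u$ with $\cD_u=\mathrm{Bub}(\sigma_u,\gamma_u)$. This structure
has divisor $\bx$ and the same monodromy as $\cD_u$.
\end{mainthm}

\subsection{Discussion}\label{subsec-discussion}

\paragraph{The genericity hypothesis.}
In \cite[Section~5.4]{DFT} the families are constructed when $2x_0+\bx$ is
\emph{$Q$-generic}. By Riemann--Roch this means
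\begin{equation}\label{eq-Q}
 H^1\big(C,K^2(-\bx-2x_0)\big)=0 .
\end{equation}
This condition implies \eqref{eq-generic}, and it is automatic for $d<2g-2$.
Section~\ref{sec-collision} proves Proposition~\ref{prop-A} under \eqref{eq-Q},
so Sections~\ref{sec-prelim}--\ref{sec-bubbling} recover the three results in the
generality in which they are proved in \cite{DFT}. For $d\ge2g$, condition
\eqref{eq-Q} can fail at every $x_0$, for instance if $\bx$ is a canonical
divisor. Appendix~\ref{app-special} treats these additional cases and is not
needed elsewhere.

\paragraph{Comparison of the proofs.}
The construction in \cite{DFT} assembles $q_u$ from normalized meromorphic
differentials. It leads to a linear system that loses rank at $u=0$, and the
Taylor coefficients of $\nu_\pm$ are then adjusted so that the solutions have the
required limit. Here the new singularities are critical points of an explicit
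map, so they are apparent from the start. The global correction is divisible by
$u^2$, so there is no limit to compute.

For Theorem~\ref{thm-C}, the proof in \cite{DFT} blows up the collision,
identifies the limit of the rescaled developing maps with the Joukowsky function,
and transfers its degree to $u\ne0$ by chordal estimates on auxiliary domains.
Here we stay on a fixed disc and read off the degree from the number of critical
points. The accessory parameters play no role.

The deduction of Theorem~\ref{thm-B} follows the outline in
\cite[Section~5.5]{DFT}, with the lift of the monodromy written out.

\paragraph{Related work.}
The expansion of $\nu_\pm$ and the relevance of the Joukowsky function were found
in \cite{DFT}; our local model reduces to $z+u^2/z$ when $q=0$. The obstruction
to prescribing the branching data along a divisor $D$ lies in $H^1(K^2(-D))$.
This is formulated by Billon \cite[Proposition~1.2.2]{Bil}, following the local
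theory of Fuchs and the work of Mandelbaum \cite{Man}. We apply the same
principle across a parameter value at which the branching degree drops. Capping a
boundary circle in order to use Riemann--Hurwitz is a standard device for
branched covers. The closure relation that Theorem~\ref{thm-B} illustrates is due
to Simpson \cite[Theorem~7.6]{Sim10}, and a similar collision on $\PP^1$ was
studied by Komyo and Saito \cite{KS}.

\section{Preliminaries}\label{sec-prelim}

We recall two classical facts.

\paragraph{Simple apparent singularities.}
In a coordinate $y$, the equation $f''+qf=0$ has a simple apparent singularity at
$y=0$ if and only if, for some $\nu\in\C$,
\begin{equation}\label{eq-Fuchs}
 q(y)=-\frac{3}{4y^2}+\frac{\nu}{y}-\nu^2+O(y).
\end{equation}
The leading term says that the exponents are $-\frac12$ and $\frac32$, and the
constant term says that the Frobenius solutions contain no logarithm. In
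particular, \emph{adding to $q$ a holomorphic function that vanishes at the point
preserves both the apparent singularity and its accessory parameter.}

\paragraph{Cohomology in families.}
Let $\pi\colon\DD_\epsilon\times C\to\DD_\epsilon$ be the projection.

\begin{theorem}[{Grauert, see \cite[Section~I.8]{BHPV}}]\label{thm-Grauert}
Let $\cL$ be a holomorphic line bundle on $\DD_\epsilon\times C$, with
restrictions $\cL_u$ to the fibres of $\pi$. Then $h^i(\cL_u)$ is upper
semicontinuous in $u$. If it is constant, then $R^i\pi_*\cL$ is locally free, and
restriction identifies its fibre at $u$ with $H^i(C,\cL_u)$.
\end{theorem}

\section{Collision of apparent singularities}\label{sec-collision}

\subsection{The local model}

Since $\cD$ is unbranched at $x_0$, it has a developing map of the form
$w=z+O(z^3)$. Shrink $U$ so that $w$ is finite and injective on $U$. Then
$w''/w'=z\kappa(z)$ with $\kappa$ holomorphic on $U$, and $\kappa(0)=2q(0)$.

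\begin{lemma}\label{lem-local}
Put
\[
 \theta_u(z)=-\frac{3}{(z^2-u^2)^2}-\frac{\kappa(z)}{z^2-u^2}.
\]
For $u\ne0$, the potential $q+u^2\theta_u$ defines an oper on $U$ with divisor
$x_+(u)+x_-(u)$ and accessory parameters
\begin{equation}\label{eq-nu}
 \nu_\pm(u)=\pm\frac{3}{4u}\mp\frac u2\,\kappa(\pm u).
\end{equation}
\end{lemma}

\begin{proof}
As $w'=1+O(z^2)$, the function $w'/z^2$ has no residue. Hence there is a
meromorphic function $w_u$ on $U$ with
\[
 w_u'=\Big(1-\frac{u^2}{z^2}\Big)\,w' .
\]
Its pole at $0$ is simple. So the critical points of $w_u\colon U\to\PP^1$ are
$z=\pm u$, and both are simple. We have
\[
 \frac{w_u''}{w_u'}=z\kappa+m,\qquad
 m=\frac{2u^2}{z(z^2-u^2)},\qquad
 m'-\frac{m^2}{2}=-\frac{6u^2}{(z^2-u^2)^2}.
\]
Therefore
\[
 \tfrac12\{w_u,z\}=q+\tfrac12\big(m'-\tfrac12m^2-z\kappa m\big)=q+u^2\theta_u .
\]
Taking residues at $\pm u$ gives \eqref{eq-nu}.
\end{proof}

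\subsection{From the local model to a family of opers}\label{subsec-global}

On $\DD_\epsilon\times C$, consider the divisor $Z=\{z^2=u^2\}$ and the line
bundle
\[
 \cL=K^2(-\bx-Z),
\]
where $K$ and $\bx$ are pulled back from $C$. Thus $\cL_0=K^2(-\bx-2x_0)$.

\begin{proof}[Proof of Proposition~\ref{prop-A} under \eqref{eq-Q}]
By \eqref{eq-Q} and Theorem~\ref{thm-Grauert}, $R^1\pi_*\cL$ vanishes near $u=0$.
Hence the map of sheaves
\[
 \pi_*\cL(3Z)\longrightarrow\pi_*\big(\cL(3Z)/\cL\big)
\]
is surjective there. Near $Z$, the differential $\theta_u\,dz^2$ is a section of
$\cL(3Z)$, so it defines a section of the sheaf on the right. Lift it to a
section $\eta_u$ of the sheaf on the left. This is a holomorphic family of
meromorphic quadratic differentials on $C$. It has poles only along $Z$, it
vanishes on $\bx$, and on $U$ it differs from $\theta_u$ by a holomorphic
multiple of $z^2-u^2$. Set
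\[
 q_u=q+u^2\eta_u .
\]

Clearly $q_0=q$. Let $u\ne0$. At each point of $\bx$, the difference $q_u-q$ is
holomorphic and vanishes. At $x_\pm(u)$, the same is true of
$q_u-(q+u^2\theta_u)$. There are no other poles. By \eqref{eq-Fuchs} and
Lemma~\ref{lem-local}, the $q_u$ form a collision family with accessory
parameters \eqref{eq-nu}. Since $\kappa(0)=2q(0)$, these have the stated
expansion.
\end{proof}

\subsection{Crossing between partial oper strata}

Fix a closed disc $\Delta\subset U$ centred at $x_0$, and take $\epsilon$ smaller
than its radius.

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Choose a square root of $K$. The operators $\partial_z^2+q_u$ then act globally
on $K^{-1/2}$, and their monodromy lies in $\SL_2(\C)$ because the Wronskian of
two solutions is constant. Using fixed initial conditions at a base point, we
obtain representations
\[
 M_u\colon\pi_1\big(C\setminus(\operatorname{int}\Delta\cup\bx)\big)
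 \longrightarrow\SL_2(\C)
\]
that are holomorphic in $u\in\DD_\epsilon$.

If $A$ is a finite local developing map, then $(A')^{-1/2}$ and $A(A')^{-1/2}$
form a basis of solutions. So the monodromy around a simple apparent singularity
is $-I$, and $M_u(\partial\Delta)=I$ for all $u$. Since $d-2$ is even, some
character $\chi\colon\pi_1(C\setminus\bx)\to\{\pm1\}$ takes the value $-1$ on the
small loop around each point of $\bx$. Then $\rho_u=\chi M_u$ descends to
$\pi_1(C)$ and lifts the projective monodromy of $\cD_u$.

Irreducibility is an open condition, so $\rho_u$ is irreducible for small $u$.
The associated flat bundles $(E_u,\nabla_u)$ form a holomorphic family in
$\mathcal M_{dR}$, because the Riemann--Hilbert correspondence is an analytic
isomorphism \cite[Section~7]{Sim94}.

The $\rho_u$-equivariant developing map $A$ of $\cD_u$ is a section of
$\PP(E_u)$, that is, a line subbundle $L_u\subset E_u$. In a flat frame in which
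$L_u$ is spanned by $(A,1)$, the section $s_{L_u}(\nabla_u)$ of $KL_u^{-2}$ is
$\pm dA$. Hence
\[
 D_{L_u}(\nabla_u)=\Div(\cD_u),\qquad 2g-2-2\deg L_u=\deg\Div(\cD_u),
\]
which gives the stated degrees. If $d<2g-2$, then $\deg L_u>0$. Every other line
subbundle maps nontrivially to $E_u/L_u\cong L_u^{-1}$, and so has negative
degree. Thus $L_u$ has maximal degree, and the label of the stratum is
$\deg\Div(\cD_u)$.
\end{proof}

\begin{remark}[Injectivity of the monodromy]
For $d<2g-2$, the statement in \cite[Section~5.4]{DFT} also says that the
monodromy is injective in $u$. This can be arranged as follows. The number
$h^0(\cL_u)=3g-3-d$ is constant and positive, so there is a holomorphic family
$\omega_u\in H^0(C,\cL_u)$ with $\omega_0\neq0$. Adding $u\omega_u$ to the $q_u$
of Section~\ref{subsec-global} preserves the singularities and accessory
parameters. It makes $u\mapsto q_u=q+u\omega_0+O(u^2)$ injective near $0$.

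A classical argument now shows that distinct members have non-conjugate
monodromy. Otherwise they would have developing maps $A_1\ne A_2$ equivariant for
the same representation. The M\"obius-invariant expression
$dA_1\,dA_2/(A_1-A_2)^2$ would be a nonzero meromorphic quadratic differential on
$C$ with at most $2d<4g-4$ zeros, which is impossible.
\end{remark}

\section{Relation to bubbling}\label{sec-bubbling}

\subsection{Discs with two branch points}

\begin{lemma}\label{lem-cap}
Let $A$ be a holomorphic map from a neighbourhood of a closed disc $\Delta$ to
$\PP^1$. Assume that $A$ is injective on a neighbourhood of $\partial\Delta$ and
has exactly two critical points $x_\pm$ in $\Delta$, both simple. Then the
branched projective structure that $A$ defines on $\Delta$ is
$\mathrm{Bub}(\overline\Omega,\gamma)$. Here $\Omega\subset\PP^1$ is a Jordan
domain bounded by $A(\partial\Delta)$, and $\gamma\subset\Omega$ is an arc from
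$A(x_+)$ to $A(x_-)$. The twin paths join $x_+$ to $x_-$.
\end{lemma}

\begin{proof}
The map $A$ sends thin inner and outer collars of $\partial\Delta$ to opposite
sides of the Jordan curve $A(\partial\Delta)$. Let $\Omega$ be the side that
receives the inner collar, and call the closed disc $B=\PP^1\setminus\Omega$ the
\emph{cap}. Attaching $B$ to $\Delta$ by means of $A$ gives a Riemann surface $S$
homeomorphic to a sphere. Define $F\colon S\to\PP^1$ to be $A$ on $\Delta$ and
the inclusion on the cap. It is holomorphic, and its only critical points are
$x_\pm$. The Riemann--Hurwitz formula reads $2=2\deg F-2$, so
\[
 \deg F=2 .
\]

Each of $x_\pm$ is therefore the only point in its fibre. It follows that the two
critical values are distinct and do not lie in the image $B$ of the cap. Join
them by a smooth embedded arc $\gamma\subset\Omega$. Its preimage is a Jordan
curve made of two arcs $\gamma_1,\gamma_2$ from $x_+$ to $x_-$, each mapped
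homeomorphically onto $\gamma$. The set $\PP^1\setminus\gamma$ is simply
connected and contains no critical value. Hence $F$ maps each of the two sides of
$\gamma_1\cup\gamma_2$ biholomorphically onto $\PP^1\setminus\gamma$.

The cap is connected and misses $\gamma_1\cup\gamma_2$, so it lies on one side.
The other side $P$ has its closure in the interior of $\Delta$. Delete $P$ from
$S$, and identify the points of $\gamma_1$ and $\gamma_2$ that have the same
image. Then $F$ induces a continuous bijection, hence a homeomorphism, from the
resulting compact space to $\PP^1$. It carries what remains of $\Delta$ onto
$\overline\Omega$, and the seam onto $\gamma$. Putting
$P\cong\PP^1\setminus\gamma$ back is, by definition, the bubbling of
$\overline\Omega$ along $\gamma$.
\end{proof}

\subsection{Existence of the bubble}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Recall that the developing map $w$ of $\cD$ is finite and injective on $U$. Since
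$U$ is simply connected, $\cD_u$ has a single-valued developing map $A_u=f_1/f_2$
on $U$. We normalize it by giving $f_1$ and $f_2$ the same initial data as
$w(w')^{-1/2}$ and $(w')^{-1/2}$ at a fixed point of $\partial\Delta$.

On a compact annular neighbourhood $N\subset U\setminus\{x_0\}$ of
$\partial\Delta$, we have $q_u\to q$ uniformly as $u\to0$. Solutions of a linear
differential equation depend continuously on its coefficients, and $(w')^{-1/2}$
has no zero. Hence $A_u\to w$ uniformly on $N$. By Hurwitz's theorem, $A_u$ is
injective on a smaller annular neighbourhood of $\partial\Delta$ for all small
$u$.

For small $u\neq0$, Lemma~\ref{lem-cap} therefore applies to $A_u$. It provides
the twin paths and the bubble. It also shows that removing the bubble amounts to
replacing $\Delta$ by an unbranched disc $\overline\Omega\subset\PP^1$, attached
by $A_u$. The resulting structure $\sigma_u$ agrees with $\cD_u$ outside this
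disc. So its divisor is $\bx$, and it has the monodromy of $\cD_u$, because loops
outside $\Delta$ generate $\pi_1(C)$.
\end{proof}

\appendix

\section{Special divisors}\label{app-special}

We prove Proposition~\ref{prop-A} when \eqref{eq-generic} holds but \eqref{eq-Q}
fails. The Mittag-Leffler problem of Section~\ref{subsec-global} may now be
obstructed. We cancel the obstruction by moving the accessory parameters at
$\bx$.

\paragraph{The obstruction.}
Put $V=H^0(C,K^{-1}(\bx))$ and $k=\dim V$. By Serre duality,
\[
 H^1(C,\cL_u)^*=H^0\big(C,K^{-1}(\bx+x_+(u)+x_-(u))\big)\supseteq V .
\]
Equality holds at $u=0$ by \eqref{eq-generic} and Riemann--Roch, and hence for
small $u$ by semicontinuity. So $k\ge1$, and by Theorem~\ref{thm-Grauert} the
sheaf $R^1\pi_*\cL$ is locally free with fibres $V^*$.

For $3\le r\le d$, let $y_r$ be a coordinate centred at $x_r$, and let $\nu_r$ be
the accessory parameter of $\cD$ there. Given a holomorphic function
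$\mu=(\mu_r)\colon\DD_\epsilon\to\C^{d-2}$, we look for a section $\eta_u$ of
$\cL(3Z+2\bx)$ with
\begin{equation}\label{eq-data}
 \eta_u\equiv u\theta_u \pmod{z^2-u^2},\qquad
 \eta_u\equiv\frac{\mu_r}{y_r}-2\nu_r\mu_r-u\mu_r^2 \pmod{y_r}.
\end{equation}
If it exists, then $q_u=q+u\eta_u$ satisfies \eqref{eq-Fuchs} at $x_r$ with
$\nu=\nu_r+u\mu_r$. At $x_\pm(u)$ it has simple apparent singularities with
parameters \eqref{eq-nu}, as before. So it is the required family.

The data \eqref{eq-data} define a section of $R^1\pi_*\cL$, and $\eta_u$ exists
near $u=0$ if this section vanishes in every fibre. We evaluate it by the residue
pairing. Expand $v\in V$ at $x_r$ as
$\big(a_r(v)/y_r+b_r(v)+\dotsb\big)\partial_{y_r}$, and define elements of $V^*$
by
\begin{gather*}
 \ell(\mu)(v)=\sum_r\big(b_r(v)-2\nu_ra_r(v)\big)\mu_r,\qquad
 \Phi(\mu)(v)=\sum_r a_r(v)\mu_r^2,\\
 G_u(v)=\frac1{2\pi i}\oint_{\partial\Delta}v(z)\,\theta_u(z)\,dz .
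\end{gather*}
The obstruction at $u$ is $\ell(\mu)-u\Phi(\mu)+uG_u$. Since $G_u$ is holomorphic
in $u$, it suffices to solve $\Phi(\mu(u))=G_u$ holomorphically with $\mu(u)$ in
$W=\ker\ell$. This is possible by the implicit function theorem and the next
lemma, whose proof is the usual dimension count for systems of quadrics of large
rank (compare \cite{Bir}).

\begin{lemma}
Every fibre of $\Phi\colon W\to V^*$ contains a point at which this map is a
submersion.
\end{lemma}

\begin{proof}
The bundle $K^{-1}(\bx)$ has a nonzero section and degree $d-2g\le g-3$.
Clifford's theorem gives $k\le(g-1)/2$, that is, $4k\le 2g-2$.

Let $v\in V$ be nonzero. The rank of the quadratic form $\sum_r a_r(v)\mu_r^2$ is
the number of poles of $v$. This is at least $2g-2\ge4k$, since the divisor of $v$
has degree $2-2g$. As $W$ has codimension at most $k$, the restriction of the form
to $W$ has rank at least $2k$.

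A point of $W$ is critical for $\Phi|_W$ exactly when it lies in the radical of
one of these restrictions. Letting $[v]$ range over $\PP(V)$, we find that the
critical set has dimension at most
\[
 (k-1)+(\dim W-2k)<\dim W-k .
\]
The fibre over $0$ contains the origin and has dimension at least $\dim W-k$, so
it contains a noncritical point. The images of the noncritical points therefore
cover a neighbourhood of $0$. By homogeneity they cover $V^*$.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact Complex Surfaces}, 2nd edition, Springer, 2004.

\bibitem[Bil22]{Bil}
G.~Billon, \emph{Moduli spaces of marked branched projective structures on
surfaces}, arXiv:2206.01419.

\bibitem[Bir62]{Bir}
B.~J.~Birch, \emph{Forms in many variables},
Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[CDF14]{CDF}
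G.~Calsamiglia, B.~Deroin and S.~Francaviglia,
\emph{Branched projective structures with Fuchsian holonomy},
Geom. Topol. \textbf{18} (2014), 379--446; arXiv:1203.6038.

\bibitem[DFT26]{DFT}
D.~Dinh, T.~Figiel and J.~Teschner,
\emph{Stratification of opers with apparent singularities and isomonodromic
bubbling}, arXiv:2610.22326.

\bibitem[GKM00]{GKM}
D.~Gallo, M.~Kapovich and A.~Marden,
\emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces},
Ann. of Math. \textbf{151} (2000), 625--704.

\bibitem[KS19]{KS}
A.~Komyo and M.-H.~Saito,
\emph{Explicit description of jumping phenomena on moduli spaces of parabolic
connections and Hilbert schemes of points on surfaces},
Kyoto J. Math. \textbf{59} (2019), 515--552.

\bibitem[Man72]{Man}
R.~Mandelbaum, \emph{Branched structures on Riemann surfaces},
Trans. Amer. Math. Soc. \textbf{163} (1972), 261--275.

\bibitem[Sim94]{Sim94}
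C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth
projective variety II}, Publ. Math. IH\'ES \textbf{80} (1994), 5--79.

\bibitem[Sim10]{Sim10}
C.~Simpson, \emph{Iterated destabilizing modifications for vector bundles with
connection}, Contemp. Math. \textbf{522} (2010), 183--206.

\end{thebibliography}

\end{document}
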